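\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
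\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The stable range for spaces of holomorphic maps to projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a connected smooth complex projective variety $X$ of dimension $n\geq 1$ and an integer $m\geq n$. For $\alpha$ in the N\'eron--Severi group of $X$, write $\Hol_\alpha(X,\bP^m)\subset\Map_\alpha(X,\bP^m)$ for the spaces of holomorphic and of continuous maps that pull the hyperplane class back to $\alpha$. Let $d(\alpha)$ be the largest $d$ such that any $d+1$ distinct points impose independent conditions on the sections of every holomorphic line bundle of class $\alpha$. Call $\alpha$ \emph{admissible} if $\alpha-c_1(K_X)$ is ample and $d(\alpha)\geq0$. For such $\alpha$, Aumonier \cite{Aum24} proved that the inclusion is an isomorphism on integral homology in degrees
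\[
  *<(2m-2n+1)\,d(\alpha)+2(m-n-1).
\]
We study where the stable range really ends, that is, the number
\[
  u_m(\alpha)=\inf\big\{\,i \mid H_i\big(\Map_\alpha(X,\bP^m),\Hol_\alpha(X,\bP^m);\bZ\big)\neq0\,\big\}.
\]
The inclusion is a homology isomorphism in degrees $*<u_m(\alpha)-1$, and it fails to be one in at least one of the next two degrees.

The answer is governed by the curves of smallest degree. By a \emph{curve} we mean a closed integral curve $C\subset X$, and $g(C)$ is its arithmetic genus. For $\alpha$ ample put $\delta(\alpha)=\min_C\alpha\cdot C$. A set $\cA$ of ample classes is \emph{tame} if there are a very ample $H$ and $\kappa>0$ such that $\kappa\alpha-\delta(\alpha)H$ is nef for all $\alpha\in\cA$. The classes in any closed subcone of the ample cone form a tame set. If $X$ is Fano, toric, or of Picard number one, the set of all ample classes is tame (Example~\ref{ex:tame}).

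\begin{maintheorem}\label{thm:main}
Let $\cA$ be a tame set. There are constants $c$ and $\delta_0$, depending only on $X$ and $\cA$, such that the following hold for all $m\geq n$ and all admissible $\alpha\in\cA$.
\begin{enumerate}[label=(\roman*)]
\item We have $\delta(\alpha)-c\leq d(\alpha)\leq\delta(\alpha)$ and
\[
  u_m(\alpha)\geq(2m-1)\big(d(\alpha)+1\big)-c.
\]
\item Suppose that $n\geq2$, that $\delta(\alpha)\geq\delta_0$, and that the curves $C$ with $\alpha\cdot C\leq\delta(\alpha)+c$ are Gorenstein. Then, taking the minimum over these curves,
\[
  u_m(\alpha)=\min_C\Big[(2m-1)\big(\alpha\cdot C-2g(C)+1\big)+2\max\big(g(C)-1,0\big)-2\dim_{[C]}\Hilb(X)\Big].
\]
\end{enumerate}
When $m>n$, the same statements hold for the first non-zero relative homotopy group.
\end{maintheorem}

The slope $2m-2n+1$ is thus replaced by $2m-1$, whatever the dimension of $X$. For $m=n$ it goes from $1$ to $2n-1$. Here are some cases, with $n\geq2$, in which part (ii) applies.
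\begin{enumerate}
\item If $X$ is a surface, every curve is Gorenstein. For instance, on a K3 surface whose Picard group is generated by an ample class $\beta$, we get $u_m(t\beta)=(2m-1)\big((t-1)\beta^2-1\big)-2$ for large $t$.
\item If $X\subset\bP^M$ contains a line, $F$ is its Fano scheme of lines and $H$ is the hyperplane class, then $u_m(tH)=(2m-1)(t+1)-2\dim F$ for large $t$.
\item If $X$ is a toric variety or a flag variety, the formula holds for all ample $\alpha$ with $\delta(\alpha)$ large (Example~\ref{ex:toric}). On $\bP^{n_1}\times\dots\times\bP^{n_p}$ it reads $u_m(\alpha)=\min_i\,[(2m-1)(\alpha_i+1)-2(n+n_i-2)]$.
\end{enumerate}

With no assumption on the curves, the slope is still optimal once the target is large.

\begin{maintheorem}\label{thm:slope}
Let $n\geq2$ and let $\beta$ be ample. For all sufficiently large $m$,
\[
  \liminf_{t\to\infty}\ u_m(t\beta)/d(t\beta)=2m-1.
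\]
\end{maintheorem}

The lower bounds come from an estimate that requires no tameness. Let $\Conf_k(X)$ be the space of $k$-element subsets of $X$. Let $D_k\subset\Pic^\alpha(X)\times\Conf_k(X)$ be the constructible set of pairs $(L,S)$ such that, for some $x\in X$, the set $S\cup\{x\}$ fails to impose independent conditions on $H^0(X,L)$.

\begin{maintheorem}\label{thm:general}
For every admissible $\alpha$,
\[
  u_m(\alpha)\geq r:=\min_{k>d(\alpha)}\big[(2m-2n+1)k+2\codim D_k\big].
\]
If $m>n$, the inclusion $\Hol_\alpha(X,\bP^m)\subset\Map_\alpha(X,\bP^m)$ is $(r-1)$-connected.
\end{maintheorem}

Discarding the codimension term leaves the range $*<(2m-2n+1)d(\alpha)+2(m-n)$, which \cite{Aum24} obtains for simply connected $X$.

\subsection{Relations to previous work}

The subject starts with Segal \cite{Seg79}, who found a range of slope $2m-1$ for Riemann surfaces. Kallel and Milgram \cite{KM97} investigated the homology beyond that range. The slope $2m-2n+1$ appears in Mostovoy's work on $X=\bP^n$ \cite{Mos06,Mos12}, and for general $X$ in Aumonier's \cite{Aum21,Aum24}. We use Aumonier's models for the two mapping spaces, together with polynomial approximation as in \cite{Mos06,Aum21}. The dependence on $m$ is studied by means of Weiss calculus in \cite{Aum25}.

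Our resolution by Hermitian forms is a convex variant of Vassiliev's conical resolutions \cite[Section~16]{Vas01}, and Lemma~\ref{lem:folkman} is an analogue, for infinite point sets, of Folkman's vanishing theorem for geometric lattices \cite{Fol66}. The fact that small Cayley--Bacharach sets in projective space lie on curves of low degree is due to Banerjee \cite{Ban24}; see also \cite{HKM25}. Banerjee used it to improve the rate of convergence of the motives of spaces of smooth hypersurfaces, and noted that it also improves their rational stable range on $\bP^n$. Lemma~\ref{lem:cb} is the version of this fact that we need, and we include a proof. The cycles in Lemma~\ref{lem:class} are made from the classical ``epicycles'' in configuration spaces, as in \cite{Hun90}.

\subsection{Open questions}

We do not know whether $u_m(\alpha)-(2m-1)d(\alpha)$ is bounded above on every tame set, for each fixed $m$. When $n\geq3$ and there are non-Gorenstein curves of nearly minimal degree, our only upper bound is Theorem~\ref{thm:slope}. Nor do we know whether tameness can be dropped from Theorem~\ref{thm:main}(i). For $m=n$ our results concern homology only.

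\subsection{Proof strategy}

A map to $\bP^m$ is given by a nowhere vanishing section of $L^{\oplus m+1}$. In the usual resolution of the locus of sections with zeros, configurations of $k$ zeros contribute to homology in degrees at least $(2m-2n+1)k$, and one truncates at the first $k$ for which some configuration fails to impose independent conditions. We avoid truncating. A weighted configuration is recorded by the Hermitian form $s\mapsto\sum\lambda_i|s(x_i)|^2$, and we filter by the rank of this form. The holomorphic and continuous resolutions then differ only over the sets $D_k$, which gives Theorem~\ref{thm:general}.

For very positive $\alpha$, a configuration in $D_k$ of moderate size has about $\delta(\alpha)$ points on a curve of bounded degree. This has codimension about $(n-1)\delta(\alpha)$, which accounts for the change of slope. To prove the exact formula, we show that a suitable top-dimensional part of $D_k$ carries a mod $2$ class that survives the spectral sequence.

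\subsection{Outline}

Section~\ref{sec:models} replaces the mapping spaces by open subsets of vector bundles. Section~\ref{sec:points} estimates the dimension of $D_k$. The three theorems are proved in Section~\ref{sec:proofs}.

\section{Mapping spaces and finite-dimensional models}\label{sec:models}

Let $\alpha$ be admissible. Put $P=\Pic^\alpha(X)$ and $q=\dim P$, and choose a Poincar\'e bundle on $X\times P$. Dimensions are complex unless written $\dim_\bR$. By Kodaira vanishing, the spaces $H^0(X,L)$ for $L\in P$ are the fibres of an algebraic vector bundle $W_0\to P$. Evaluation maps it onto the Poincar\'e bundle, because $d(\alpha)\geq0$.

Let $\Gamma$ be the space of pairs $(L,s)$, where $L\in P$ and $s$ is a continuous nowhere vanishing section of $L^{\oplus m+1}$. Let $U_0\subset\Gamma$ be the subspace where $s$ is holomorphic. The following is \cite[Proposition~2.1 and Theorem~4.5]{Aum24}.\footnote{The quotient by $\bC^\times$ is not displayed in the statement of Theorem~4.5 there, but it is taken in the proof.}

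\begin{proposition}[Aumonier]
Projectivisation gives a homeomorphism $U_0/\bC^\times\cong\Hol_\alpha(X,\bP^m)$ and a weak equivalence $\Gamma/\bC^\times\to\Map_\alpha(X,\bP^m)$.
\end{proposition}

The quotient maps are principal $\bC^\times$-bundles. So $(\Gamma,U_0)$ has the same relative homotopy groups as the pair of mapping spaces. By the Gysin sequence, $u_m(\alpha)$ is also the first degree in which $H_*(\Gamma,U_0;\bZ)$ is non-zero.

Embed $X$ in a Euclidean space as a real algebraic set, and let $\mathrm{Pol}_N$ be the space of functions $X\to\bC$ given by polynomials of degree at most $N$. Set $W_N=W_0\otimes\mathrm{Pol}_N$, and evaluate $s\otimes f$ at $x$ as $f(x)s(x)$. Let $U_N\subset W_N^{\oplus m+1}$ be the open set of elements that vanish nowhere. All these objects are semialgebraic.

\begin{lemma}\label{lem:approx}
The map $\operatorname{hocolim}_N U_N\to\Gamma$ is a weak equivalence. If $m>n$, the projections of $U_N$ and $\Gamma$ to $P$ are isomorphisms on $\pi_0$ and $\pi_1$.
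\end{lemma}

\begin{proof}
Let $\widetilde\Gamma$ be the space of pairs $(L,f)$, where $f\colon X\to H^0(X,L)^{\oplus m+1}$ is continuous and $f(x)(x)\neq0$ for all $x$. A continuous splitting of the evaluation map gives a section of $\widetilde\Gamma\to\Gamma$, onto which $\widetilde\Gamma$ retracts along straight lines. The space $\widetilde\Gamma$ is open in a Banach bundle over $P$, and it meets $W_N^{\oplus m+1}$ in $U_N$. By the Stone--Weierstrass theorem and a partition of unity, a compact family in $\widetilde\Gamma$ can be uniformly approximated, over the same map to $P$, by a family in $U_N$ with $N$ large. The straight-line homotopy between the two stays in $\widetilde\Gamma$, and it keeps in $U_N$ the members that started there. This proves the first claim. For the second, the complement of $U_N$ in $W_N^{\oplus m+1}$ is semialgebraic of real codimension at least $2(m+1-n)\geq4$.
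\end{proof}

We replace $\Gamma$ by $\widetilde\Gamma$ when we want to regard $U_N$ as a subspace.

\begin{definition}
Let $W$ be one of the bundles $W_N$, and let $W_L$ be its fibre at $L\in P$. For $S\subset X$, let $W_L(-S)$ be the subspace of elements vanishing on $S$. Its codimension is the \emph{rank} of $S$, and its common zero set is the \emph{span} of $S$. A \emph{flat} is a set equal to its span. A set is \emph{independent} if its cardinality equals its rank, and \emph{dependent} otherwise. A \emph{circuit} is a minimal dependent set.
\end{definition}

A flat always comes with its line bundle $L$. We identify a flat $Z$ of rank $k$ with the point $W_L(-Z)$ of the Grassmann bundle $G_k\to P$ of subspaces of codimension $k$ in $W$. Products of affine functions show that any $N+1$ points are independent for $W_N$.

\section{Points that fail to interpolate}\label{sec:points}

In this section $W=W_0$. Put $B_k=P\times\Conf_k(X)$. Then $D_k\subset B_k$ consists of the configurations whose span is dependent, and it is non-empty exactly when $k>d(\alpha)$.

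\begin{definition}
The \emph{weight} of a constructible set $D\subset B_k$ is
\[
  w(D)=(2m-2n+1)k+2\codim D=(2m+1)k+2q-2\dim D,
\]
with $w(\emptyset)=\infty$. We write $r_k=w(D_k)$, so that $r=\min_kr_k$.
\end{definition}

Let $\alpha$ be ample, and abbreviate $\delta=\delta(\alpha)$ and $d=d(\alpha)$. On a curve with $\alpha\cdot C=\delta$, a section with $\delta+1$ zeros vanishes identically. So any $\delta+2$ points of $C$ are dependent, for every $L$, and
\begin{equation}\label{eq:easy}
  d\leq\delta,\qquad r\leq r_{\delta+1}\leq(2m-1)(\delta+1).
\end{equation}

\begin{example}\label{ex:tame}
Suppose the cone of curves of $X$ is spanned by finitely many curves $C_i$. Then the set of all ample classes is tame, with any very ample $H$ and $\kappa=\max_iH\cdot C_i$. For general $X$, consider a closed cone whose non-zero elements are ample. By compactness there is $\varepsilon>0$ such that $\alpha-\varepsilon\|\alpha\|H$ is nef on this cone. As $\delta(\alpha)/\|\alpha\|$ is bounded, the ample classes in the cone form a tame set.
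\end{example}

\subsection{Circuits lie on curves}

Fix a tame set $\cA$, with its $H$ and $\kappa$, and let $\alpha\in\cA$. Degrees of subvarieties and homogeneous forms refer to the embedding given by $H$. \emph{Bounded}, or $O(1)$, means bounded in terms of $X$, $H$ and $\kappa$ alone. For the rest of the section, $\delta$ is assumed large compared with all bounded quantities. Put $\ell=\lfloor\delta/2\kappa\rfloor$, so that $\alpha-2\ell H$ is nef.

\begin{lemma}\label{lem:uniform}
Let $Y\subset X$ be a reduced closed subscheme, possibly empty, whose components have bounded total degree. For $L\in P$ and $0\leq a\leq\ell$, the sheaf $\cI_Y\otimes L(-aH)$ is globally generated and has no higher cohomology.
\end{lemma}

\begin{proof}
These $Y$ form a bounded family. By generic flatness and Noetherian induction, $\cI_Y$ has a left resolution whose $j$th term is a sum of copies of $\cO(-a_jH)$, with $a_0,\dots,a_n$ bounded. Kodaira vanishing applies to $L(-(a+a_j)H)$ for $a\leq\ell+n$ and $j\leq n$. So $\cI_Y\otimes L(-aH)$ has no higher cohomology for $a\leq\ell+n$. Global generation for $a\leq\ell$ follows by Castelnuovo--Mumford regularity.
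\end{proof}

We note some consequences. The class $\alpha$ is automatically admissible. A curve $C$ of bounded degree is a flat, the map $W_L\to H^0(C,L)$ is onto, and any $\ell$ points off $C$ impose independent conditions on $W_L(-C)$. We also use the standard facts that such a $C$ has bounded genus, that two distinct such curves meet in a bounded number of points, and that $Y$ as above is cut out by forms of bounded degree. Finally, for $S\subset C$ finite and $L'$ a line bundle on $C$, duality gives
\begin{equation}\label{eq:duality}
  H^1(C,\cI_S\otimes L')^\vee=\Hom(\cI_S\otimes L',\omega_C),\quad\text{which is zero if }|S|\leq\deg L'-2g(C)+1.
\end{equation}
Indeed, a non-zero homomorphism is injective with cokernel of finite length, and one compares Euler characteristics.

\begin{lemma}[Compare {\cite{Ban24}}]\label{lem:cb}
There is a bounded integer $b$ with the following property. Every circuit $S$ with $|S|\leq2n\delta$ is covered by at most $b$ curves of degree at most $b$, and each of these curves $C$ contains at least $\alpha\cdot C-b$ points of $S$.
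\end{lemma}

\begin{proof}
We have $|S|\leq\lambda\ell$ for a bounded integer $\lambda$. Let $x\in S$. Since $L(-\ell H)$ is globally generated, every form of degree $\ell$ vanishing on $S\setminus\{x\}$ vanishes at $x$. So $x$ lies in a subset $T\subset S$ that is a circuit for the forms of degree $\ell$.

Let $h$ be the Hilbert function of $T$ and $\Delta h(j)=h(j)-h(j-1)$. Then $h(\ell)=|T|-1$ and $h(\ell+1)=|T|$. Some $j\in[\ell/4,\ell/2]$ has $\Delta h(j)\leq5\lambda\leq j$. As $\Delta h$ is the Hilbert function of a standard graded algebra, Macaulay's bound \cite[Theorem~4.2.10]{BH} gives $\Delta h(j')\leq5\lambda$ for all $j'\geq j$. The linear relation among the points of $T$ in degree $\ell$ has no zero coefficient. It therefore defines a non-degenerate bilinear form on $\bC^T$, for which forms of degrees $i$ and $\ell-i$ are orthogonal. Taking $i=10\lambda$, we get
\[
  h(i)\leq|T|-h(\ell-i)=h(\ell+1)-h(\ell-i)\leq5\lambda(i+1)<\tbinom{i+2}{2}.
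\]
Let $Y\subset X$ be the common zero set of the forms of degree $i$ that vanish on $T$. Its Hilbert function in degree $i$ is $h(i)$, whereas that of a surface is at least $\binom{i+2}2$. Hence $\dim Y\leq1$, and $Y$ has bounded total degree by B\'ezout's theorem.

Take a minimal collection of components of $Y$ covering $T$. Each member $Y_0$ contains a point $y\in T$ lying on no other member, and some form of bounded degree vanishes on the other members but not at $y$. If $|T\cap Y_0|<\ell/2$, multiplying by linear forms would give a form of degree $\ell$ vanishing on $T\setminus\{y\}$ but not at $y$. So each $Y_0$ is a curve containing at least $\ell/2$ points of $T$.

Thus $S$ is covered by curves of bounded degree, each containing at least $\ell/2$ points of $S$. There are at most $2\lambda$ of them, since $2\lambda+1$ would contain at least $(2\lambda+1)\ell/2-O(1)>|S|$ points. Pass to a minimal subcover, and let $C$ be a member. Choose $y\in S\cap C$ and a form of bounded degree $a$ vanishing on the other members but not at $y$. Suppose $|S\cap C|\leq(\alpha-aH)\cdot C-2g(C)+1$. By \eqref{eq:duality} and Lemma~\ref{lem:uniform}, some section of $L(-aH)$ vanishes on $(S\cap C)\setminus\{y\}$ but not at $y$. Its product with the form vanishes on $S\setminus\{y\}$ but not at $y$, which is impossible for a circuit.
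\end{proof}

If $|S|\leq\delta+O(1)$, there is only one curve in the cover, as two would contain $2\delta-O(1)$ points.

\begin{proposition}\label{prop:estimate}
We have $d\geq\delta-b-2$, and there is a bounded $b'$ such that, for all $k$,
\[
  r_k\geq(2m-2n+1)\min(k,2\delta)+2(n-1)\delta-b'.
\]
Consequently $r\geq(2m-1)(d+1)-O(1)$, and there is a bounded $b''$ such that $r_k=r$ implies $k\leq\delta+b''$.
\end{proposition}

\begin{proof}
Some $L$ has a circuit with $d+2\leq\delta+2$ points, so Lemma~\ref{lem:cb} gives the first claim. If $k<2n\delta$, the same lemma shows that a member of $D_k$ has at least $\delta-b-1$ points on one curve of degree at most $b$. These curves form a family of bounded dimension, so $\codim D_k\geq(n-1)\delta-O(1)$. If $k\geq2n\delta$, then $r_k\geq(2m-2n+1)k\geq(2m-2n+1)2\delta+2(n-1)\delta$. This proves the displayed inequality. The last two claims follow from it and \eqref{eq:easy}, since $D_k$ is empty for $k\leq d$.
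\end{proof}

\subsection{Gorenstein curves}\label{sec:gor}

Fix a bounded $c\geq b+b''+1$, and call a curve \emph{short} if $\alpha\cdot C\leq\delta+c$. By tameness, short curves have degree at most $2\kappa$. They form an open subscheme of finite type of $\Hilb(X)$. In this subsection we assume that $n\geq2$ and that all short curves are Gorenstein.

Let $\cH$ be an irreducible component of the scheme of short curves. Write $e_\cH=\alpha\cdot C$ and $g=g(C)$ for $C\in\cH$, and set
\[
  k_\cH=e_\cH-2g+1,\qquad r_\cH=(2m-1)k_\cH+2\max(g-1,0)-2\dim\cH.
\]
For $i,j\geq0$, let $D(\cH,i,j)\subset D_{k_\cH+i+j}$ be the set of $(L,S)$ with the following property: some $C\in\cH$ contains exactly $k_\cH+i$ points of $S$, and these lie in a dependent subset of $C$ with one more point.

\begin{proposition}\label{prop:gor}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $k\leq\delta+b''$, the set $D_k$ is the union of the $D(\cH,i,j)$ with $k_\cH+i+j=k$.
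\item We have $w(D(\cH,i,j))\geq r_\cH+i+j$, with equality if $i=j=0$.
\item The members of $D(\cH,0,0)$ are independent. Their span is the curve $C$ if $g=0$, and a circuit of $k_\cH+1$ points if $g\geq1$.
\end{enumerate}
In particular $r=\min_\cH r_\cH$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cb}, a circuit with at most $\delta+b''+1$ points lies on a short curve. By \eqref{eq:duality}, any $k_\cH$ points of a curve in $\cH$ are independent. This gives (a) and the first claim of (c).

Fix $L$ and $C\in\cH$. We claim that the possible sets $S\cap C$ form a family of dimension at most
\begin{equation}\label{eq:oncurve}
  k_\cH-\max(g-1,0)+2i,
\end{equation}
with equality for $i=0$. If $g=0$, then $C\cong\bP^1$ and any $k_\cH=e_\cH+1$ points span $C$, so the claim and (c) are clear.

Let $g\geq1$. It suffices to count the dependent sets $S'\subset C$ with $k_\cH+i+1$ points. Let $S_1$ and $S_2$ be the sets of smooth and of singular points of $C$ in $S'$, and put $a=|S_2|$. There are finitely many choices for $S_2$. At a singular point the maximal ideal $\mathfrak m$ is not principal, so $\Hom(\mathfrak m,\cO)=\Hom(\mathfrak m,\mathfrak m)$ is a ring. It contains $\cO$ with colength $\dim\mathrm{Ext}^1(\cO/\mathfrak m,\cO)=1$, as $C$ is Gorenstein. Hence $\mathcal{H}om(\cI_{S_2},\cO_C)=\nu_*\cO_{C'}$ for a partial normalisation $\nu\colon C'\to C$ of arithmetic genus $g-a$.

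By \eqref{eq:duality}, $S'$ is dependent if and only if the line bundle $\nu^*(\omega_C\otimes L^{-1}(S_1))$ has a non-zero section. Its degree is $i-a$, so $a\leq i$. The effective Cartier divisors $\Delta$ of degree $i-a$ on $C'$ form a scheme with tangent spaces $H^0(\cO_\Delta(\Delta))$ of dimension $i-a$. So this line bundle varies in a family of dimension at most $i-a$. Once it is fixed, $S_1$ lies in a non-special linear system on $C'$, of dimension $(k_\cH+i+1-a)-(g-a)$. Adding the two gives \eqref{eq:oncurve}.

For $i=0$, the sets $S'$ are exactly the reduced divisors in $|L\otimes\omega_C^{-1}|$ that avoid the singular points. This system is very ample since its degree is large, so they form a dense open subset of a projective space of dimension $k_\cH+1-g$. For such an $S'$ we have $L|_C(-S')\cong\omega_C$. The dualising sheaf of an integral Gorenstein curve of positive genus is globally generated \cite[Section~1]{Har86}. As $C$ is a flat and sections on $C$ extend to $X$, the set $S'$ is a flat. This proves the claim and (c).

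Now let $L$, $C$ and the $j$ remaining points vary. This adds at most $q+\dim\cH+nj$ to the dimension. It adds exactly that when $i=j=0$, because $S$ then determines $C$. Hence
\[
  w(D(\cH,i,j))\geq r_\cH+(2m-3)i+(2m-2n+1)j,
\]
with equality for $i=j=0$, and (b) follows since $m\geq n\geq2$. The final assertion follows from (a), (b) and Proposition~\ref{prop:estimate}.
\end{proof}

\begin{example}\label{ex:toric}
On a toric variety or a flag variety, every short curve is isomorphic to $\bP^1$. Indeed, a connected solvable group acts, and all its invariant curves are isomorphic to $\bP^1$. By Borel's fixed point theorem, a short curve $C$ specialises in $\Hilb(X)$ to an invariant subscheme. The cycle of this subscheme is a single reduced curve, as $\alpha\cdot C<2\delta$. Hence $1-g(C)\geq\chi(\cO_{\bP^1})=1$.
\end{example}

\section{Proofs of the theorems}\label{sec:proofs}

Our coefficients $\Lambda$ are $\bZ$, $\bF_2$, or the local system $\bZ[\pi_1P]$ pulled back from $P$. For a locally closed set $Y$, we write $\Lambda_Y$ for the extension by zero. We use base change for $Rf_!$ freely. We also use that a sheaf whose stalks vanish off a semialgebraic set of real dimension $e$ has no compactly supported cohomology above degree $e$.

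\subsection{A cone of Hermitian forms}

Let $W\subset W'$ be two of the bundles $W_N$, possibly equal. Ranks and flats refer to $W$. A point $x\in X$ and a non-zero $\xi\in L_x^\vee$ define a non-zero Hermitian form $s\mapsto|\xi(s(x))|^2$ on $W'_L$. Let $\cK\to P$ be the space of finite sums of such forms, including $0$. For $Z\subset X$ compact, let $\cK_L(Z)$ consist of the sums over $L$ that use only points of $Z$.

Choose a Hermitian metric on $W'$. The elementary forms of trace one form a compact set, so $\cK$ is closed and semialgebraic by Carath\'eodory's theorem. If $Z\neq\emptyset$, then $\cK_L(Z)$ is the infinite cone on a non-empty compact convex set. Therefore
\begin{equation}\label{eq:acyclic}
  H^*_c(\cK_L(Z))=0\quad\text{for }Z\neq\emptyset,\qquad\cK_L(\emptyset)=\{0\}.
\end{equation}

For $A\in\cK$, let $\rho'(A)$ be its rank and $\rho(A)\leq\rho'(A)$ the rank of $A|_W$. If $A$ is a sum of forms at the points of $S$, the kernel of $A|_W$ is $W_L(-S)$. So the span $Z(A)$ of $S$ depends only on $A$, and it has rank $\rho(A)$. For a flat $Z$, put $\cK^\circ(Z)=\{A\mid Z(A)=Z\}$, and let $I_l(Z)$ be the space of independent $l$-element subsets of $Z$. For a locally closed semialgebraic $\cZ\subset G_k$, let $\cK^\circ(\cZ)$ be the union of the $\cK^\circ(Z)$ over the flats $Z\in\cZ$. Let $I(\cZ)\subset B_k$ be the set of independent configurations whose span lies in $\cZ$. Both sets are locally closed.

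\begin{lemma}\label{lem:folkman}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $Z$ is a flat of rank $k\geq1$, then $H^j_c(\cK^\circ(Z))=0$ for $j>k+\dim_\bR I_{k-1}(Z)$.
\item For $\cZ\subset G_k$ as above, $H^j_c(\cK^\circ(\cZ))=0$ for $j>k+\dim_\bR I(\cZ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ of (b) being clear. Every independent subset of $Z$ extends to one with $k$ elements, so $\dim_\bR I_l(Z)$ is non-decreasing for $l\leq k$.

By \eqref{eq:acyclic}, $H^j_c(\cK^\circ(Z))\cong H^{j-1}_c(\cK_L(Z)\cap\{\rho<k\})$. Filter the latter space by $\rho$. The stratum $\rho=l$ is $\cK^\circ(\cZ_l)$, where $\cZ_l\subset G_l$ consists of the subspaces containing $W_L(-Z)$, and $I(\cZ_l)=I_l(Z)$. So (b) in ranks $l<k$ gives (a).

For (b), consider the map $f\colon\cK^\circ(\cZ)\to\cZ$. By (a), the stalks of $R^jf_!\Lambda$ vanish except at flats $Z$ with $\dim_\bR I_k(Z)\geq j-k$. Since $I_k(Z)$ is the fibre of $I(\cZ)\to\cZ$, these flats form a semialgebraic set of real dimension at most $\dim_\bR I(\cZ)-(j-k)$. The Leray spectral sequence finishes the proof.
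\end{proof}

Suppose $W'=W_N$ and $k\leq N$. Any $k+1$ points are independent for $W'$. So a form with $\rho'=k$ is, in exactly one way, a sum of elementary forms at $k$ distinct points. Summation of $k$ elementary or zero forms is a proper map, as the trace shows. It follows that $\{\rho'=k\}$ is a bundle over $B_k$ with fibre $\bR_{>0}^k$. We write $\widetilde D$ for its restriction to a subset $D\subset B_k$.

\subsection{A comparison spectral sequence}

Let $V=W^{\oplus m+1}$ and $V'=W'^{\oplus m+1}$, of ranks $v$ and $v'$, and let $U\subset V$ and $U'\subset V'$ be the sets of nowhere vanishing elements. Consider the closed subsets
\[
  \cR'=\{(A,s)\in\cK\times_PV'\mid s_0,\dots,s_m\in\ker A\},\qquad\cR=\cR'\cap(\cK\times_PV).
\]
The fibre of $\cR'$ over $s$ is $\cK_L(s^{-1}(0))$. By \eqref{eq:acyclic}, the open embeddings $\{0\}\times U\subset\cR$ and $\{0\}\times U'\subset\cR'$ induce isomorphisms on $H^*_c$.

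The Thom class of $V\subset V'$ is a morphism $\bZ_V[2v]\to\bZ_{V'}[2v']$ in the derived category. Pull it back to $\cK\times_PV'$, tensor it with $\Lambda_{\cR'}$, and push it forward along the projection $p$ to $\cK$. We obtain
\[
  \theta\colon F=Rp_!\Lambda_\cR[2v]\longrightarrow F'=Rp_!\Lambda_{\cR'}[2v'].
\]
Let $Q$ be the cone of $\theta$. For $\Theta\subset\cK$ locally closed, write $h_i(\Theta;-)=H^{2q-i}_c(\Theta;-)$. By Poincar\'e duality, $h_i(\cK;F)=H_i(U)$ and $h_i(\cK;F')=H_i(U')$. The map between them is cup product with the Thom class of $U\subset U'$, which is Poincar\'e dual to the map induced by the inclusion. Comparing long exact sequences,
\begin{equation}\label{eq:relative}
  H_i(U',U;\Lambda)=0\iff h_i(\cK;Q)=0.
\end{equation}

The fibres of $\cR$ and $\cR'$ over $A$ are complex subspaces of codimensions $(m+1)\rho(A)$ and $(m+1)\rho'(A)$, and they form vector bundles where the rank is constant. So the only cohomology sheaves of $F$ and $F'$ are $\Lambda_{\{\rho=k\}}$ and $\Lambda_{\{\rho'=k\}}$, in degrees $-2(m+1)k$. If $\rho(A)=\rho'(A)$, then $\ker A$ is transverse to $W_L$, and $\theta$ is the identity of $\Lambda$ on the stalk at $A$. Let $Q_k$ be the cone of the induced map $\Lambda_{\{\rho=k\}}\to\Lambda_{\{\rho'=k\}}$. It does not depend on $m$. Its cohomology sheaves are
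\begin{equation}\label{eq:sheaves}
  \Lambda_{\cE_k}\text{ in degree }-1,\quad\Lambda_{\cD_k}\text{ in degree }0,\quad\text{where }\cE_k=\{\rho=k<\rho'\},\ \ \cD_k=\{\rho<k=\rho'\}.
\end{equation}

The truncation filtrations of $F$ and $F'$ give a finite filtration of $Q$ with graded pieces $Q_k[2(m+1)k]$. The pieces with index greater than $k$ make up a subobject, and we call the quotient $Q_{\leq k}$. We get a spectral sequence
\[
  E_{k,i}(\Theta)=H_c^{2q+2(m+1)k-i}(\Theta;Q_k)\Longrightarrow h_i(\Theta;Q),
\]
whose differentials raise $k$ and lower $i$ by one. The columns up to $k$ compute $h_*(\Theta;Q_{\leq k})$.

\begin{lemma}\label{lem:crude}
We have $E_{k,i}(\cK)=0$ for $i<(2m-2n+1)k$. Moreover $H_i(U_N,U_0)\cong H_i(\Gamma,U_0)$ for $i<(2m-2n+1)N$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:folkman}(b) with $\cZ=G_k$, to both $W$ and $W'$. It shows that $\{\rho=k\}$ and $\{\rho'=k\}$ have no compactly supported cohomology above degree $2q+(2n+1)k$, which is the first claim. For a pair $W_N\subset W_{N'}$, the sets $\cD_k$ and $\cE_k$ are empty when $k\leq N$. Hence $H_i(U_{N'},U_N)=0$ for $i<(2m-2n+1)(N+1)$. Let $N'\to\infty$ and use Lemma~\ref{lem:approx}.
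\end{proof}

From now on $W=W_0$ and $W'=W_N$. Call $\Theta\subset\cK$ \emph{saturated} if it is locally closed, semialgebraic, and a union of sets $\cK^\circ(Z)$. We say that these flats $Z$ \emph{occur} in $\Theta$.

\begin{proposition}\label{prop:vanishing}
Let $\Theta$ be saturated and $k\leq N$. Let $D\subset B_k$ be a constructible set containing every member of $D_k$ whose span occurs in $\Theta$. Then $E_{k,i}(\Theta)=0$ for $i<w(D)$.
\end{proposition}

\begin{proof}
Put $J=k+2\dim D$. We must show that $H^j_c(\Theta;Q_k)=0$ for $j>J$. The set $\cD_k\cap\Theta$ lies in $\widetilde D$, so it has real dimension at most $J$. By \eqref{eq:sheaves}, it remains to show that $H^j_c(\cE_k\cap\Theta)=0$ for $j>J+1$.

If $A\in\cE_k$, then $Z(A)$ is dependent. Stratify $G_k$ so that the dependent flats occurring in $\Theta$ form a union of strata. This filters $\cE_k\cap\Theta$ with pieces $\cE_k\cap\cK^\circ(\cZ)$, where $\cZ$ runs over those strata. Each of them has $I(\cZ)\subset D$. The complement of $\cE_k$ in $\cK^\circ(\cZ)$ is the closed subset $\widetilde{I(\cZ)}$, so there is an exact sequence
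\begin{equation}\label{eq:les}
  H^{j-1}_c(\cK^\circ(\cZ))\to H^{j-1}_c\big(\widetilde{I(\cZ)}\big)\to H^j_c(\cE_k\cap\cK^\circ(\cZ))\to H^j_c(\cK^\circ(\cZ)).
\end{equation}
For $j>J+1$ the second term vanishes for dimension reasons, and the fourth by Lemma~\ref{lem:folkman}(b).
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $N>r$. Then $E_{k,i}(\cK)=0$ for all $i<r$: use Proposition~\ref{prop:vanishing} with $D=D_k$ if $k\leq N$, and Lemma~\ref{lem:crude} if $k>N$. By \eqref{eq:relative} and Lemma~\ref{lem:crude}, $H_i(\Gamma,U_0;\Lambda)=0$ for $i<r$. Taking $\Lambda=\bZ$ gives $u_m(\alpha)\geq r$. If $m>n$, both spaces have fundamental group $\pi_1P$. Take $\Lambda=\bZ[\pi_1P]$ and apply the relative Hurewicz theorem to the universal covers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For large $\delta$, combine Theorem~\ref{thm:general}, Proposition~\ref{prop:estimate} and \eqref{eq:easy}. For bounded $\delta$ we have $0\leq d\leq\delta$ and $r\geq(2m-1)(d+1)-2(n-1)(\delta+1)$, so it suffices to enlarge $c$.
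\end{proof}

\subsection{The exact range}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Choose $c$ large enough for part (i) and for Section~\ref{sec:gor}, and then choose $\delta_0$ large. By Proposition~\ref{prop:gor}, the minimum in the statement is $r$. By Theorem~\ref{thm:general}, it suffices to show that $H_r(\Gamma,U_0;\bF_2)\neq0$. This also shows that the pair is not $r$-connected. So we take $\Lambda=\bF_2$ and $N>r$, and prove that $h_r(\cK;Q)\neq0$.

Let $k$ be least with $r_k=r$. Then $k\leq\delta+b''$ and $k<N$. Put $J=k+2\dim D_k=2q+2(m+1)k-r$.

\emph{Step 1: a family of flats.} Stratify $G_k$ by irreducible locally closed subvarieties, so that the closure of each stratum is a union of strata. We may assume that the dependent flats form a union of strata, and that so do the spans of the members of $D(\cH,0,0)$, for each $\cH$ with $k_\cH=k$. Call a stratum $\cZ$ of dependent flats \emph{large} if $\dim I(\cZ)=\dim D_k$.

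By Proposition~\ref{prop:gor}, the complement in $D_k$ of the sets $D(\cH,0,0)$ has dimension less than $\dim D_k$. Hence large strata exist, and each consists of spans of members of some $D(\cH,0,0)$. Fix a large stratum $\cZ$ of least dimension and such an $\cH$, and put $e=e_\cH$.

\emph{Step 2: $H^{J+1}_c(\cE_k\cap\cK^\circ(\cZ))\neq0$.} Recall that a complex variety has non-zero compactly supported mod $2$ cohomology in its top real degree.

Suppose the curves of $\cH$ have positive genus. Each flat in $\cZ$ is then a circuit of $k+1$ points. These circuits form a locally closed subvariety $Y\subset B_{k+1}$ with $\dim Y=\dim I(\cZ)=\dim D_k$, and $\cE_k\cap\cK^\circ(\cZ)=\widetilde Y$. The top degree for $\widetilde Y$ is $J+1$.

Suppose the genus is zero. Each flat in $\cZ$ is then a curve, so $\dim\cZ=\dim D_k-k$. By Lemma~\ref{lem:folkman}(a), the fibres of $\cK^\circ(\cZ)\to\cZ$ have no compactly supported cohomology above degree $3k-2$. Hence $H^J_c(\cK^\circ(\cZ))=0$. As $H^J_c(\widetilde{I(\cZ)})\neq0$, the claim follows from \eqref{eq:les}.

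\emph{Step 3: a closed subset.} Let $\Theta$ be the set of $A\in\cK$ such that $\ker(A|_W)$ contains a subspace belonging to the closure $\overline\cZ$, and such that $Z(A)$ lies on a curve $C$ with $\alpha\cdot C=e$. The first condition is closed because $\overline\cZ$ is compact. Since $C$ is a flat, the second says that $A\in\cK_L(C)$. Since $e<2\delta$, every effective $1$-cycle of $\alpha$-degree $e$ is a single reduced curve. So these curves form a compact Chow variety, and the second condition is closed too.

Thus $\Theta$ is closed and saturated. We have $\rho\leq k$ on $\Theta$, and $\Theta$ contains $\cK^\circ(\cZ)$ as an open subset. Put $\Theta_1=\Theta\setminus\cK^\circ(\cZ)$. We claim that
\begin{equation}\label{eq:gap}
  E_{l,i}(\Theta_1)=0\quad\text{for }l\leq k\text{ and }i\leq r+1.
\end{equation}

First let $l<k$. A member of $D_l$ whose span occurs in $\Theta_1$ lies on a curve of $\alpha$-degree $e$. It belongs to some $D(\cH',i',j')$, and $e_{\cH'}=e$ because distinct short curves meet in boundedly many points. As $k_{\cH'}\leq l<k$, the minimality of $k$ gives $r_{\cH'}>r$. But $r_{\cH'}\equiv e+1\equiv k\equiv r\pmod2$, so $r_{\cH'}\geq r+2$. These members of $D_l$ therefore lie in a constructible set of weight at least $r+2$.

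Now let $l=k$. A member of $D_k$ whose span occurs in $\Theta_1$ is either dependent, and so lies in no $D(\cH',0,0)$, or lies in $I(\cZ')$ for a stratum $\cZ'\subset\overline\cZ\setminus\cZ$ of dependent flats. Such a stratum is not large. These members therefore lie in a constructible set of dimension less than $\dim D_k$, hence of weight at least $r+2$. In both cases Proposition~\ref{prop:vanishing} gives \eqref{eq:gap}.

\emph{Step 4: conclusion.} Consider the maps
\[
  h_r(\cK;Q)\longrightarrow h_r(\cK;Q_{\leq k})\longrightarrow h_r(\Theta;Q_{\leq k})\longleftarrow h_r(\cK^\circ(\cZ);Q_{\leq k}).
\]
The first is onto because $E_{l,r-1}(\cK)=0$ for all $l$. The second is onto because $E_{l,r-1}(\cK\setminus\Theta)=0$ for $l\leq k$, by Proposition~\ref{prop:vanishing}. The third is an isomorphism by \eqref{eq:gap}. On $\cK^\circ(\cZ)$ we have $\rho=k$, so by \eqref{eq:sheaves} the complex $Q_{\leq k}$ restricts there to $\Lambda_{\cE_k}[2(m+1)k+1]$. The last group is therefore $H^{J+1}_c(\cE_k\cap\cK^\circ(\cZ))$, which is non-zero by Step~2.
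\end{proof}

\subsection{Optimality of the slope}

Let $n\geq2$ and $\Lambda=\bF_2$. The positive multiples of $\beta$ form a tame set, with constants $b$ and $b'$ as in Section~\ref{sec:points}. Put $\sigma=2\delta(\beta)$ and $\mu=\sigma+b+1$, and fix $a$ with $2^a>\mu$. Let $\alpha=t\beta$, where $t$ is large and $2^a$ divides $t+2$, so that $\delta=t\delta(\beta)$. Take $N=4n\delta$. This choice does not depend on $m$, and $(2m-2n+1)N\geq2(2m-1)\delta$ for all $m\geq n$.

Call a curve \emph{minimal} if $\beta\cdot C=\delta(\beta)$. The minimal curves form a compact Chow variety $T$, whose dimension we call $\tau$.

\begin{lemma}\label{lem:class}
For $k=\delta+\sigma$ and $i=(2m-1)k-2\tau$, we have $E_{k,i}(\cK)\neq0$.
\end{lemma}

\begin{proof}
We must show that $H^j_c(\cK;Q_k)\neq0$ for $j=k+2(q+k+\tau)$.

If $Q_k$ has a non-zero stalk at $A$, then $Z(A)$ is dependent of rank at most $k$. It contains a circuit with at most $k+1$ points. By Lemma~\ref{lem:cb} this circuit has rank at least $\delta-b-1$, and it lies on a single curve $C$, which is minimal because $t$ is large. Any $\mu+1$ points off $C$ would raise the rank to at least $k+1$. So $Z(A)$ has at most $\mu$ points off $C$. Hence $Q_k$ is supported on the closed set $\Theta=\bigcup\cK_L(C\cup S)$, the union being over $L\in P$, $C\in T$ and $|S|\leq\mu$.

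Let $\Sigma\subset\Conf_k(X)$ be the closed set of configurations with at most $\mu$ points off some minimal curve. That curve is unique. This defines a map $\gamma\colon\Sigma\to T$, which is continuous because its graph is closed and $T$ is compact. Let $Y\subset\Sigma$ be the closed subvariety of configurations lying entirely on a minimal curve; it has dimension $k+\tau$. We have $\Theta\cap\{\rho'=k\}=\widetilde{P\times\Sigma}$, and $\widetilde{P\times Y}\subset\cD_k$ since $k\geq\delta+2$. The morphisms $\Lambda_{\{\rho'=k\}}\to Q_k\to\Lambda_{\cD_k}$ therefore factor the restriction map as
\[
  H^j_c(\widetilde{P\times\Sigma})\longrightarrow H^j_c(\Theta;Q_k)=H^j_c(\cK;Q_k)\longrightarrow H^j_c(\widetilde{P\times Y}).
\]
By the Thom and K\"unneth isomorphisms, it suffices to find a class in $H^{2k+2\tau}_c(\Sigma)$ that is non-zero on $Y$.

By Hardt's theorem \cite[Theorem~9.3.2]{BCR}, there is a smooth point $C_0$ of $T$, of local dimension $\tau$, near which $Y\to T$ is a trivial bundle. We construct a chain meeting $\Conf_k(C_0)$ exactly once. Define closed manifolds $M_p$ of configurations of $2^p$ points in $\bR\times\bR^{2n-2}$ as follows. The manifold $M_0$ is the single configuration $\{0\}$, and $M_{p+1}\cong(S^{2n-2}\times M_p\times M_p)/(\bZ/2)$ consists of the configurations
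\[
  (z+\varepsilon S)\cup(-z+\varepsilon S'),\qquad z\in S^{2n-2},\quad S,S'\in M_p,
\]
for a fixed small $\varepsilon>0$. Thus $M_a$ involves $2^a-1$ unit vectors $z$. Scale $M_a$ by $\varepsilon$ and translate it by a vector $y$ in the unit disc of $\bR^{2n-2}$. This gives a family of real dimension $(2n-2)2^a$. Taking barycentres shows that the $\bR^{2n-2}$-coordinates of the $2^a$ points depend linearly and invertibly on $y$ and the $\bR^{2n-2}$-coordinates of the vectors $z$. They therefore all vanish at exactly one member of the family, and they do so transversally. When $|y|=1$, none of the points lies on the axis $\bR\times0$.

The integer $k=(t+2)\delta(\beta)$ is divisible by $2^a$. Place copies of this family in $k/2^a$ disjoint charts $\bR^2\times\bR^{2n-2}$ of $X$, in each of which $C_0$ is $\bR^2\times0$. Their product is a compact manifold $M$ of real dimension $(2n-2)k$ mapping to $\Conf_k(X)$. It meets $\Conf_k(C_0)$ transversally in a single smooth point. On $\partial M$ more than $\mu$ points lie off $C_0$. By compactness, $\partial M$ avoids $\gamma^{-1}(\overline B)$ for a small open ball $B\subset T$ around $C_0$.

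By Alexander duality in the manifold $\Conf_k(X)$, the class $[M,\partial M]$ defines $\eta\in H^{2k}_c(\gamma^{-1}(\overline B))$, and $\eta$ restricts to the top class of $\Conf_k(C_0)$. Multiplying $\eta$ by the pullback of the generator of $H^{2\tau}(\overline B,\partial B)$ gives a class in $H^{2k+2\tau}_c(\gamma^{-1}(B))$. It restricts to the top class of $Y\cap\gamma^{-1}(B)\cong B\times\Conf_k(C_0)$. Its extension by zero to $\Sigma$ thus evaluates to $1$ on the fundamental class of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
Theorem~\ref{thm:main}(i) shows that $d(t\beta)=\delta+O(1)$ and that the lower limit is at least $2m-1$.

For $-b-1\leq s\leq\sigma$, define $\epsilon_t(s)\in\bZ\cup\{\infty\}$ by
\[
  \inf\{i\mid E_{\delta+s,i}(\cK)\neq0\}=(2m-1)(\delta+s)+\epsilon_t(s).
\]
This number does not depend on $m$, because $Q_{\delta+s}$ does not. By Propositions~\ref{prop:estimate} and~\ref{prop:vanishing}, the columns with $s<-b-1$ vanish, and $\epsilon_t(s)\geq-2(n-1)s-b'$. Lemma~\ref{lem:class} gives $\epsilon_t(\sigma)\leq0$. Pass to a sequence $t\to\infty$ along which each $\epsilon_t(s)$ is either a constant integer or tends to $\infty$. Let $s$ be the least index of the first kind, and $\epsilon$ the constant. Put $k=\delta+s$ and $i=(2m-1)k+\epsilon$, so that $E_{k,i}(\cK)\neq0$.

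Fix $m$ with $2m-2n+1\geq\epsilon+2(n-1)s+b'$. This condition does not involve $t$. By the same two propositions, the columns $k<l\leq N$ vanish in degrees below
\[
  (2m-1)k+(2m-2n+1)-2(n-1)s-b'\geq i.
\]
For large $t$ we have $i<(2m-2n+1)N$, so the columns $l>N$ vanish below degree $i$ by Lemma~\ref{lem:crude}. Thus no differential leaves $E_{k,i}(\cK)$. For large $t$ in our sequence, the columns $l<k$ vanish in degrees up to $i+1$ by the choice of $s$, so no differential hits it.

Hence $H_i(\Gamma,U_0;\bF_2)\neq0$, and $u_m(t\beta)\leq(2m-1)(\delta+s)+\epsilon$ for infinitely many $t$.
\end{proof}

\end{document}
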